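# Efficient Dual-Frame Data Integration under Arbitrary Record Linkage

Claude

*Autonomous unpublished manuscript*

## Abstract

Efficiency bounds for combining probability and non-probability samples assume that each non-probability record can be traced to its unit on the frame. Real files share only noisy, non-unique identifiers, or none. The likelihood is then a sum over all linkages, and theory for independent observations does not apply. We develop the efficiency theory of this experiment with no assumption on the identifiers. If every frame unit has probability bounded away from zero of being absent from the non-probability file, the experiment is locally asymptotically normal, with an error bound that is uniform over all distributions of the records. Without that condition the conclusion fails. Convolution and local minimax bounds follow for every model and every quality of linkage. A one-step estimator attains them in finite-dimensional models, including dual-frame models for categorical variables. The efficient score need not be asymptotically linear, but it reduces to an explicit projection when few true pairs have a Fellegi–Sunter ratio of the order of the population size. For a population mean, we derive the bound without linkage and a sharp limit, valid for every inclusion model, on how much linkage can improve it.

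## 1 Introduction

Web panels and administrative extracts are now routinely combined with probability surveys. The survey guards against selection bias, and the larger source is meant to add precision. How much it can add depends on what is known about the overlap of the two files. Design-based methods need to know which sampled units also appear in the other source (Beaumont, 2020; Kim and Tam, 2021). Yet names, addresses and dates of birth are often misrecorded, shared by several people, or removed for confidentiality.

Two literatures address this problem. In data integration, Morikawa and Kim (2026) derive the efficient influence function of the dual-frame model when both inclusion indicators are recorded for every frame unit. They list this requirement among the limitations of their theory. Methods that avoid it (Chen, Li and Wu, 2020; Savitsky et al., 2022; Lee, Morikawa and Kim, 2026) leave open how much information is lost. In record linkage, pairs are scored by likelihood ratios (Fellegi and Sunter, 1969). The analysis then corrects for false links (Lahiri and Larsen, 2005) or averages over linkages (Tancredi and Liseo, 2011; Sadinle, 2017). Kamat and Gutman (2026) give a review.

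Large-sample results for the exact likelihood concern special regimes. In the broken-sample problem of DeGroot and Goel (1980), two completely overlapping files come from a fixed law. Harchaoui, Liu and Pal (2024) show that posterior averages are then asymptotically additive, assuming a square-integrable density and a spectral gap. Houssineau, Singh and Jasra (2019) study the information lost through unknown association when a fixed number of objects is tracked over time. Fan, Wee and Yang (2026) prove decay of posterior correlations for partially overlapping files at the critical noise level, with one-dimensional identifiers. We know of no published efficiency bound for general identifiers.

We study two files whose records have an arbitrary joint law, which may change with the population size $N$. Perfect linkage, absence of identifiers, and every intermediate case belong to this one experiment.

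Our first contribution is a uniform local asymptotic normality (LAN) theorem. Its only structural condition is positivity, which cannot be dropped. The theorem requires no smoothness, sparsity, blocking, independence of comparison vectors, or decay of correlations. The usual argument that LAN survives a loss of information (Le Cam and Yang, 1988) treats independent observations separately. It is unavailable here because records compete for the same units.

Our second contribution is the resulting efficiency bound, with an estimator that attains it in finite-dimensional models. The bound applies to all estimators, and so to every matching algorithm followed by any correction.

Our third contribution is to determine what linkage is worth. The information changes from that of unlinked files to that of linked files as the Fellegi–Sunter ratio crosses $N$. For the dual-frame mean, suppose the design probabilities are determined by the study variables. Then perfect linkage reduces the optimal variance by a proportion of at most $\sup\pi_{\mathrm{NP}}$, whatever the inclusion model.

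Section 2 describes the data. Section 3 gives the LAN theorem, Section 4 the bound and the estimator, and Section 5 the comparison of linkage regimes. Section 6 discusses limitations. All proofs are in the Supplementary Material.

## 2 Basic Setup

### 2.1 Population and Sampling Structure

The population consists of $N$ independent and identically distributed units. Each has study variables $L=(X,Y)$, a design inclusion probability $\pi_{\mathrm P}$, and inclusion indicators $\delta_{\mathrm P}$ and $\delta_{\mathrm{NP}}$. As in Morikawa and Kim (2026), the indicators are independent given $(L,\pi_{\mathrm P})$, with means $\pi_{\mathrm P}$ and $\pi_{\mathrm{NP}}(L)$.

A unit has an identifier $K$ on the frame and a possibly corrupted identifier $K^*$ in the non-probability source. The probability sample is drawn from the frame, so its data are attached to the frame. The two records of a unit are
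$$
U=(X,\ \delta_{\mathrm P},\ \delta_{\mathrm P}Y,\ \delta_{\mathrm P}\pi_{\mathrm P},\ K),\qquad V=(L,K^*). \tag{1}
$$

Only Section 5.2 needs this form. Elsewhere, $U$ and $V$ take values in arbitrary standard Borel spaces. We write $\delta=\delta_{\mathrm{NP}}$, and $P$ for the law of the linked record $O=(U,\delta,\delta V)$. The spaces and the law may depend on $N$. The norm of $L^2(P)$ is $\|\cdot\|$.

**Assumption 1 (Two unlinked files).** The records $O_1,\dots,O_N$ are independent with law $P$. The data $\mathcal D$ consist of $U_1,\dots,U_N$ and the unordered collection $G=\{V_i:\delta_i=1\}$.

**Assumption 2 (Positivity).** For a constant $c>0$, $P(\delta=0\mid U)\ge c$ almost surely.

**Remark 1 (Other designs).** Other choices of $U$ and $V$ cover a reference sample that does not record $Y$, measurement error in either file, and regression with covariates in one file and outcomes in the other. If there is no frame and only $N$ is known, take $U$ to be blank for units outside the probability sample.

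### 2.2 Observed Data Structure

The indicator $\delta$ is not observed on the frame. A *linkage* is an injective map $M:G\to\{1,\dots,N\}$. Given the frame, let $\nu$ be a finite measure that dominates the $N$ measures $P(\delta=1,V\in\cdot\mid U_x)$, and put
$$
w_x(v)=\frac{\{dP(\delta=1,V\in\cdot\mid U_x)/d\nu\}(v)}{P(\delta=0\mid U_x)} .
$$
The conditional likelihood of the non-probability file is
$$
Z(G)\prod_{x=1}^NP(\delta=0\mid U_x),\qquad Z(G)=\sum_M\prod_{v\in G}w_{M(v)}(v). \tag{2}
$$
The posterior probability of a linkage is its term in $Z(G)$, divided by $Z(G)$.

### 2.3 Baseline Estimators

If the links are known, any total $\sum_i s(O_i)$ can be used. Without links, one can still compute the total of an *additive* function $f(U)+\delta g(V)$. Let $\Pi_0$ be the orthogonal projection onto the square-integrable additive functions.

The Horvitz–Thompson estimator is additive. For the model $\operatorname{logit}\pi_{\mathrm{NP}}(L;\phi)=\phi^{\mathsf T}z(L)$, so is the estimating equation
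$$
\sum_{i=1}^N\Big\{\delta_{\mathrm{NP},i}-\frac{\delta_{\mathrm P,i}}{\pi_{\mathrm P,i}}\pi_{\mathrm{NP}}(L_i;\phi)\Big\}z(L_i)=0. \tag{3}
$$
This is the equation of Chen, Li and Wu (2020), with $Y$ allowed among the regressors.

## 3 Local Asymptotic Normality for Arbitrary Identifiers

For a mean-zero function $s\in L^2(P)$, define
$$
S=\sum_{i=1}^Ns(O_i),\qquad T_N(s)=N^{-1/2}E(S\mid\mathcal D),\qquad I_N(s)=E\{T_N(s)^2\}.
$$
Thus $T_N(s)$ is the linked-data score averaged over the posterior of the linkage. The quadratic form $I_N$ satisfies $\|\Pi_0s\|^2\le I_N(s)\le\|s\|^2$.

Call a sequence of pairs $(P_N,P_N')$ *differentiable with score* $s_N$ if $s_N$ has mean zero under $P_N$, the squares $s_N^2$ are uniformly integrable, and
$$
\int\Big\{\sqrt N\big(\sqrt{dP_N'}-\sqrt{dP_N}\big)-\tfrac12s_N\sqrt{dP_N}\Big\}^2\to0 .
$$
This is the usual condition for LAN when the links are known.

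Let $\Lambda_N$ be the likelihood ratio of $\mathcal D$ under an alternative $P'$ against $P$. Define the two errors
$$
\varepsilon_1=\log\Lambda_N-T_N(s)+\tfrac12I_N(s),\qquad
\varepsilon_2=N^{-1}\operatorname{Var}(S\mid\mathcal D)-\{\|s\|^2-I_N(s)\}.
$$

**Theorem 1 (Uniform local asymptotic normality).** *Let Assumptions 1 and 2 hold.*

*(a) Let $s$ have mean zero, $|s|\le b$, and $dP'\propto\exp(s/\sqrt N)\,dP$. Then*
$$
E|\varepsilon_1|+E|\varepsilon_2|\le CN^{-1/9},
$$
*where $C$ depends only on $b$ and $c$.*

*(b) Let $(P_N,P_N')$ be differentiable with score $s_N$. Then $\varepsilon_1$ and $\varepsilon_2$ tend to zero in probability. If $I_N(s_N)\to I$, then $T_N(s_N)$ converges in law to $\mathcal N(0,I)$.*

The proof uses the fact that a new record interacts with the others only through the set of unlinked frame units. This set is negatively dependent, and its linear statistics have small cumulants. These properties make the log-likelihood nearly quadratic. A separate argument shows that no single unit has much influence, which makes the curvature nearly deterministic.

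The following example shows why a calculation with influence functions cannot replace Theorem 1.

**Example 1 (Shared identifiers).** Let $U=(K,X)$ and $V=K$. Here $K$ is uniform on $\lfloor N/\lambda\rfloor$ values, $X$ is a fair sign, and $\delta$ is Bernoulli$(\pi)$, all independent. Take $s=(\delta-\pi)X$.

A group of $n\ge1$ units sharing an identifier, with $m$ non-probability records, contributes $(m/n-\pi)\sum X_i$ to $E(S\mid\mathcal D)$. This contribution has variance $\|s\|^2$. Counting the nonempty groups gives
$$
I_N(s)\to\rho\|s\|^2,\qquad \rho=(1-e^{-\lambda})/\lambda\in(0,1).
$$
The Hájek projection of $T_N(s)$ is $\{\rho+o(1)\}S/\sqrt N$, whose limiting variance is only $\rho^2\|s\|^2$. So no sum over units approximates the efficient score in mean square.

**Proposition 1 (Positivity cannot be dropped).** *Let $N=m^2$ and $\delta\equiv1$. Let $U$ be uniform on $\mathbb Z/m\mathbb Z$ and $V=U+\zeta$, where $\zeta$ is an independent Bernoulli$(1/2)$ variable. Then $\varepsilon_1$ fails to converge to zero in probability for some real multiple of $s=\zeta-1/2$.*

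The obstruction is an integer flow around the circle. A related conserved flow appears in the exact-matching model of Fan, Wee and Yang (2026).

## 4 Semiparametric Efficient Estimation

### 4.1 Efficiency bound

A *local model* is a family $P_{N,h}$ indexed by a real vector space $\mathcal H$, possibly of infinite dimension. We require $P_{N,0}=P_N$, and that $(P_N,P_{N,h})$ be differentiable with a score $s_{N,h}$ linear in $h$. Let the scalar target satisfy
$$
\sqrt N\{\theta(P_{N,h})-\theta(P_N)\}\to\dot\theta(h)
$$
for a linear map $\dot\theta$.

Assume that $I_N(s_{N,h})$ has a limit $I(h)$. This always holds along a subsequence if $\mathcal H$ is separable under a seminorm dominating $\|s_{N,h}\|$. With $0/0=0$, define
$$
\Sigma=\sup_{h\in\mathcal H}\frac{\dot\theta(h)^2}{I(h)} . \tag{4}
$$

**Theorem 2 (Convolution and local minimax bounds).** *Let Assumptions 1 and 2 hold for $P_N$, and let $\Sigma<\infty$. The limit law of every regular estimator based on $\mathcal D$ is the convolution of $\mathcal N(0,\Sigma)$ with another law. Every estimator satisfies*
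$$
\sup_{F\subset\mathcal H,\ F\text{ finite}}\ \liminf_{N\to\infty}\ \max_{h\in F}\ N\,E_h\{\widehat\theta-\theta(P_{N,h})\}^2\ge\Sigma .
$$

### 4.2 Feasible implementation

Consider a model $P_{N,\xi}$ with $\xi$ in an open subset of $\mathbb R^d$ and score vector $s_\xi$. The parameter may include error rates of the identifiers. Write $T_N(\xi)$ for $T_N(s_\xi)$ computed under $\xi$, and $J_N(\xi)$ for its covariance matrix. Following the identity of Louis (1982), put
$$
\widehat J(\xi)=\frac1NE_\xi\Big\{\sum_is_\xi(O_i)s_\xi(O_i)^{\mathsf T}\,\Big|\,\mathcal D\Big\}-\frac1N\operatorname{Var}_\xi\Big\{\sum_is_\xi(O_i)\,\Big|\,\mathcal D\Big\}.
$$
Given a $\sqrt N$-consistent estimator $\widetilde\xi$, rounded to the grid $N^{-1/2}\mathbb Z^d$, define
$$
\widehat\xi=\widetilde\xi+N^{-1/2}\widehat J(\widetilde\xi)^{-1}T_N(\widetilde\xi). \tag{5}
$$

**Theorem 3 (Efficient one-step estimator).** *Let Assumptions 1 and 2 hold near $\xi_0$, and let $J_N(\xi_0)\to J$ with $J$ nonsingular. For all bounded sequences $h_N$ and $k_N$, write $\xi_N=\xi_0+h_N/\sqrt N$. Suppose that $(P_{N,\xi_N},P_{N,\xi_N+k_N/\sqrt N})$ is differentiable with score $k_N^{\mathsf T}s_{\xi_N}$. Then*
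$$
\sqrt N(\widehat\xi-\xi_0)=J^{-1}T_N(\xi_0)+o_p(1),\qquad\widehat J(\widetilde\xi)=J+o_p(1).
$$
*Hence $\widehat\xi$ is regular with limit law $\mathcal N(0,J^{-1})$. Continuously differentiable functions of $\widehat\xi$ attain (4), and Wald intervals are asymptotically valid.*

**Remark 2 (Computation).** Pad $G$ with $N-|G|$ blank records of weight one. A linkage then becomes a weighted perfect matching. For rational weights, the algorithm of Jerrum, Sinclair and Vigoda (2004) samples it to any total variation accuracy in polynomial time. For bounded scores, $E(S/\sqrt N)^4$ is bounded. Averages over any diverging number of independent draws may therefore replace the posterior moments in (5).

## 5 Projections and the Value of Linkage

### 5.1 The linkage threshold

Let $P_U$ be the law of $U$, and let $P_V=P(\delta=1,V\in\cdot)$. Let $R(u,v)$ be the density of $P\{\delta=1,(U,V)\in\cdot\}$ with respect to $P_U\otimes P_V$, with $R=\infty$ on the singular part. This is the Fellegi–Sunter ratio of a true pair to a random pair. The prevalence of ambiguous pairs is measured by
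$$
\chi_N=E\big[\delta\min\{R(U,V)/N,\ N/R(U,V)\}\big].
$$
Let $\Pi$ be the orthogonal projection onto the closed span of the square-integrable functions
$$
f(U)+\delta g(V)+\delta\,1\{R(U,V)>N\}\,h(U,V).
$$

**Theorem 4 (Reduction to a projection).** *Under Assumptions 1 and 2, for $N\ge2$ and every bounded mean-zero $s$,*
$$
E\Big\{T_N(s)-N^{-1/2}\sum_{i=1}^N\Pi s(O_i)\Big\}^2\le C\|s\|_\infty^2\,\chi_N^{1/2},
$$
*where $C$ depends only on $c$. Consequently, uniformly over $\|s\|_\infty\le1$:*

*(a) if $R/N\to0$ in probability over true pairs, then $I_N(s)-\|\Pi_0s\|^2\to0$;*

*(b) if $R/N\to\infty$ in probability over true pairs, then $I_N(s)-\|s\|^2\to0$.*

Thus identifiers add nothing to first order while $\log R$ falls short of $\log N$ by a diverging amount. Modelling the uncertainty of the links can improve on the projection $\Pi$ only if a positive fraction of true pairs has $R$ of order $N$, as in Example 1. The additive limit in (a) parallels that of Harchaoui, Liu and Pal (2024), but needs no moment condition on $R$.

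### 5.2 Efficiency ordering for the dual-frame mean

Return to (1) and let $\theta=E(Y)$, with $E(Y^2)<\infty$. The law of $(L,\pi_{\mathrm P})$ is unrestricted. The inclusion model is arbitrary. Its scores are $(\delta_{\mathrm{NP}}-\pi_{\mathrm{NP}})t(L)$, with $t$ in a linear space $\mathcal T$ of bounded functions.

**Assumption 3 (Dual-frame model).** The law of $(L,\pi_{\mathrm P},\delta_{\mathrm P},\delta_{\mathrm{NP}})$ does not depend on $N$. Also $c\le\pi_{\mathrm P}\le1-c$ and $0<\pi_{\mathrm{NP}}\le1-c$. Given $X$, the identifiers $(K,K^*)$ are independent of the other variables. Their conditional law may depend arbitrarily on $N$ and is held fixed along submodels.

Let $\Sigma_{\mathrm{link}}$ be the bound with known links. For a parametric inclusion model, this is the bound of Morikawa and Kim (2026). Put $O_{\mathrm P}=(1-\pi_{\mathrm P})/\pi_{\mathrm P}$ and define
$$
\Sigma_{\mathrm{free}}=\operatorname{Var}(Y)+\min_{m,f}E\Big[\pi_{\mathrm{NP}}(1-\pi_{\mathrm{NP}})f(L)^2+O_{\mathrm P}\{Y-m(X)-\pi_{\mathrm{NP}}f(L)\}^2\Big]. \tag{6}
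$$
The minimum is subject to $E\{\pi_{\mathrm{NP}}(1-\pi_{\mathrm{NP}})ft\}=0$ for all $t\in\mathcal T$. Finally, let
$$
\kappa=\operatorname*{ess\,sup}\frac{E(O_{\mathrm P}\mid L)}{\{1-\pi_{\mathrm{NP}}(L)\}\{1/E(\pi_{\mathrm P}\mid L)-1\}} .
$$
When $\pi_{\mathrm P}$ is a function of $L$, this equals $1/(1-\operatorname{ess\,sup}\pi_{\mathrm{NP}})$.

**Theorem 5 (Efficiency ordering).** *Under Assumptions 1 and 3, for every inclusion model and every sequence of identifiers along which (4) is defined,*
$$
\Sigma_{\mathrm{link}}\le\Sigma\le\Sigma_{\mathrm{free}}\le\kappa\,\Sigma_{\mathrm{link}} .
$$
*In case (a) of Theorem 4, $\Sigma=\Sigma_{\mathrm{free}}$. In case (b), or if the law of $L$ has no atoms, $\Sigma=\Sigma_{\mathrm{link}}$. The factor $\kappa$ cannot be reduced in general.*

The theorem separates two sources of gain.

- **Gains from an inclusion model largely survive without linkage.** If $\pi_{\mathrm P}$ is a function of $L$ and no unit has $\pi_{\mathrm{NP}}$ above $0.1$, perfect linkage lowers the optimal variance by at most 10%.
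- **Model-free gains require linkage.** If the inclusion model is unrestricted, then $f=0$ in (6). The bound $\Sigma_{\mathrm{free}}$ is then the variance of the best augmented estimator from the probability sample alone. In case (a), the non-probability sample has no first-order value, however large a fraction $\pi_{\mathrm{NP}}\le1-c$ of the population it covers.

Exactly recorded continuous variables act as identifiers. Categorical variables are therefore the main case of interest, and there the bound is attained.

**Corollary 1 (Attainment).** *Let Assumptions 1 and 3 hold, and let $(L,\pi_{\mathrm P})$ have a known finite support. Let the inclusion model be logistic with full-rank regressors, possibly saturated. Suppose the law of $K^*$ given $(K,X)$ is known. Start (5) from the normalized design-weighted cell frequencies and the root of (3). The resulting estimator of $\theta$ attains $\Sigma$, whatever the quality of the identifiers.*

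## 6 Discussion

The lower bound covers infinite-dimensional models. Attainment is proved only for finite-dimensional ones, and it requires a correct model for identifier errors. Theorem 5 limits what an analyst can lose by distrusting that model and ignoring the identifiers. The theory also assumes independent sampling, a known population size, and at most one non-probability record per unit. The exponent $1/9$ is unlikely to be sharp, and finite-sample performance has not been studied.

Two extensions seem most useful. One is efficient estimation when the error mechanism of the identifiers is nonparametric. The other is three or more mutually unlinked files, for which the negative dependence used here is not available in general.

## References

Beaumont, J.-F. (2020). Are probability surveys bound to disappear for the production of official statistics? *Survey Methodology* 46, 1–28.

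Chen, Y., Li, P. and Wu, C. (2020). Doubly robust inference with nonprobability survey samples. *J. Amer. Statist. Assoc.* 115, 2011–2021.

DeGroot, M. H. and Goel, P. K. (1980). Estimation of the correlation coefficient from a broken random sample. *Ann. Statist.* 8, 264–278.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* 9, 586–596.

Fan, Z., Wee, T. L. H. and Yang, K. Y. (2026). Bayesian inference of planted matchings: local posterior approximation and infinite-volume limit. arXiv:2603.08542.

Fellegi, I. P. and Sunter, A. B. (1969). A theory for record linkage. *J. Amer. Statist. Assoc.* 64, 1183–1210.

Harchaoui, Z., Liu, L. and Pal, S. (2024). Asymptotics of discrete Schrödinger bridges via chaos decomposition. *Bernoulli* 30; arXiv:2011.08963.

Heilmann, O. J. and Lieb, E. H. (1972). Theory of monomer-dimer systems. *Comm. Math. Phys.* 25, 190–232.

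Houssineau, J., Singh, S. S. and Jasra, A. (2019). Identification of multi-object dynamical systems: consistency and Fisher information. *SIAM J. Control Optim.* 57; arXiv:1707.04371.

Jerrum, M., Sinclair, A. and Vigoda, E. (2004). A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *J. ACM* 51, 671–697.

Kamat, G. and Gutman, R. (2026). Analysis of linked files: a missing data perspective. *Statist. Sci.* 41, 28–48.

Kim, J. K. and Tam, S.-M. (2021). Data integration by combining big data and survey sample data for finite population inference. *Int. Stat. Rev.* 89, 382–401.

Lahiri, P. and Larsen, M. D. (2005). Regression analysis with linked data. *J. Amer. Statist. Assoc.* 100, 222–230.

Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. *Ann. Statist.* 16, 483–520.

Lee, D., Morikawa, K. and Kim, J. K. (2026). A semiparametric model approach to data integration under missing not at random. arXiv:2610.41937.

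Louis, T. A. (1982). Finding the observed information matrix when using the EM algorithm. *J. Roy. Statist. Soc. B* 44, 226–233.

Morikawa, K. and Kim, J. K. (2026). Semiparametric efficient data integration using the dual-frame sampling framework. arXiv:2601.08707.

Sadinle, M. (2017). Bayesian estimation of bipartite matchings for record linkage. *J. Amer. Statist. Assoc.* 112, 600–612.

Savitsky, T. D. et al. (2022). Methods for combining probability and nonprobability samples under unknown overlaps. arXiv:2208.14541.

Tancredi, A. and Liseo, B. (2011). A hierarchical Bayesian approach to record linkage and population size problems. *Ann. Appl. Stat.* 5, 1553–1585.

van den Berg, J. (1999). On the absence of phase transition in the monomer-dimer model. In *Perplexing Problems in Probability*, 185–195. Birkhäuser.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

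# Supplementary Material

## S1 The posterior law of the linkage

### S1.1 Notation and deletion identities

Constants $C$ depend only on $b$, $c$ and any moment order in use. In this section we condition on the frame. Attach an independent uniform label to each non-probability record. This does not change the experiment, and it lets us assume that $\nu$ has no atoms and that $G$ is a set. Assumption 2 gives $\int w_x\,d\nu\le\Gamma:=1/c$.

For a finite set $H$ of records with $Z(H)>0$, let $\mu_H$ be the law on linkages of $H$ with probabilities proportional to the terms of $Z(H)$. A frame unit is *free* if no record is linked to it. Let $1_x$ indicate that $x$ is free, and put $a_x(H)=\mu_H(x\text{ is free})$. We write $H+v$ and $H-v$ for addition and deletion of records.

For $\mathbf v=(v_1,\dots,v_k)$, define
$$
F_{\mathbf v}(H)=\frac{Z(H+\mathbf v)}{Z(H)}=\sum_{x_1,\dots,x_k\text{ distinct}}\mu_H(x_1,\dots,x_k\text{ are free})\prod_{j=1}^kw_{x_j}(v_j).
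$$
For $v\in G$, the posterior probability of linking $v$ to $x$ is
$$
p_{xv}=\frac{w_x(v)\,a_x(G-v)}{F_v(G-v)} . \tag{S1}
$$

By (2), $G$ has density proportional to $Z$ with respect to $\sum_m\nu^{\otimes m}/m!$. Hence, for $\psi\ge0$ and a sum over ordered $k$-tuples of distinct records in $G$,
$$
E\sum_{\mathbf v}\psi(\mathbf v,G-\mathbf v)=E\int\psi(\mathbf v,G)F_{\mathbf v}(G)\,\nu^{\otimes k}(d\mathbf v). \tag{S2}
$$
Combining (S1) and (S2) gives, for $\psi_x\ge0$,
$$
E\sum_{v\in G}\sum_xp_{xv}\,\psi_x(G-v)\le\Gamma\,E\sum_xa_x(G)\psi_x(G). \tag{S3}
$$

Fix $s$ with $|s|\le b$ and let $dP_t\propto e^{ts}dP$. Under $P_t$, the weights become $w_x(v)e^{ts_x(v)}$, where $s_x(v)=s(U_x,1,v)-s(U_x,0)$ and $|s_x(v)|\le2b$. Let $S_H=\sum_{v\in H}s_{M(v)}(v)$, and let $\bar S_H$ be its centered version under $\mu_H$. The difference $S-S_G$ is a function of the frame.

Primes on probabilities denote derivatives in $t$. In particular,
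$$
a_x'=\operatorname{Cov}_{\mu_H}(1_x,S_H),\qquad a_x''=\operatorname{Cov}_{\mu_H}(1_x,\bar S_H^2).
$$
For $|t|\le1$, the law $P_t$ satisfies Assumption 2 with constant $ce^{-2b}$. The lemmas below therefore hold under each such $P_t$.

### S1.2 Two independent linkages

We use the alternating-path decomposition familiar from monomer–dimer systems (Heilmann and Lieb, 1972; van den Berg, 1999). Let $M$ and $M^\dagger$ be independent draws from $\mu_H$, and let $\mathcal U$ be their union as a multigraph. Every record has degree two in $\mathcal U$. Apart from double edges, the components are therefore even cycles and even paths with both ends at frame units.

Exchanging $M$ and $M^\dagger$ on a component preserves the product of their weights. Given $\mathcal U$, the two possible assignments on each component $\gamma$ are thus described by independent fair signs $\epsilon_\gamma$. On a path, one end is free in $M$ and the other is free in $M^\dagger$.

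**Lemma S1 (Negative dependence).** *For $x\ne y$, $\mu_H(x,y\text{ are free})\le a_x(H)a_y(H)$. Consequently, $a_x(H)$ and $F_{\mathbf v}(H)$ do not increase when records are added to $H$.*

*Proof.* The difference $1_x-1_x^\dagger$ is nonzero only when $x$ is an end of a path. Hence
$$
2\operatorname{Cov}(1_x,1_y)=E(1_x-1_x^\dagger)(1_y-1_y^\dagger)=-\Pr(x,y\text{ are the ends of one path})\le0.
$$
It follows that
$$
a_x(H+v)=\sum_{y\ne x}w_y(v)\mu_H(x,y\text{ are free})/F_v(H)\le a_x(H).
$$
So $F_v(H)=\sum_xw_x(v)a_x(H)$ is nonincreasing in $H$. Finally, $F_{\mathbf v}(H)$ is the product of the factors $F_{v_j}(H+v_1+\dots+v_{j-1})$. ∎

**Lemma S2 (Second derivatives).** *For every $H$ with $Z(H)>0$,*
$$
\sum_x|a_x''|\le CN^{1/4}\big(E_{\mu_H}\bar S_H^4\big)^{1/2}.
$$

*Proof.* All moments in this proof are under $\mu_H$ or $\mu_H\otimes\mu_H$. Put $m_4=(E\bar S_H^4)^{1/2}$ and $\Phi=\sum_xc_x1_x$, where $c_x=\operatorname{sign}(a_x'')$. Then $\sum_x|a_x''|$ is the joint cumulant $\operatorname{cum}(S_H,S_H,\Phi)$.

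We first bound the fourth cumulant of $\Phi$. The theorem of Heilmann and Lieb (1972) concerns a finite graph with nonnegative edge weights. It states that
$$
\sum_{\text{matchings}}\ \prod_{e\text{ used}}w_e\prod_{j\text{ unmatched}}y_j\ne0
$$
whenever all $y_j$ have positive real part. Let the variables of the records in $H$ tend to zero. By Hurwitz's theorem, $E\prod_xy_x^{1_x}\ne0$ whenever all $\operatorname{Re}y_x>0$.

Thus $\log Ee^{z\Phi}$ is analytic for $|z|<\pi/2$. It vanishes at zero and has real part at most $N\pi/2$. The Borel–Carathéodory inequality gives $|\operatorname{cum}_4(\Phi)|\le CN$.

Now put
$$
A=\bar S_H+\bar S_H^\dagger,\qquad D=S_H-S_H^\dagger,\qquad\Delta=\Phi-\Phi^\dagger .
$$
Given $\mathcal U$, the variable $A$ is fixed, $D=\sum_\gamma\epsilon_\gamma\alpha_\gamma$ and $\Delta=\sum_\gamma\epsilon_\gamma\beta_\gamma$. Here $\alpha_\gamma,\beta_\gamma$ are determined by $\mathcal U$, $|\beta_\gamma|\le2$, and there are at most $N$ components. Let
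$$
Q_{11}=\sum\alpha_\gamma^2,\qquad Q_{12}=\sum\alpha_\gamma\beta_\gamma,\qquad Q_{22}=\sum\beta_\gamma^2 .
$$

We compute $E\Delta^4$, $EA^2\Delta^2$ and $ED^2\Delta^2$ in two ways: by averaging over the signs, and by additivity of cumulants over the two copies. With $\kappa_{22}=\operatorname{cum}(S_H,S_H,\Phi,\Phi)$, this gives
$$
\begin{aligned}
2\operatorname{cum}_4(\Phi)&=3\operatorname{Var}(Q_{22})-2E\sum\beta_\gamma^4,\\
2\kappa_{22}&=\operatorname{Cov}(A^2,Q_{22}),\\
2\kappa_{22}&=\operatorname{Cov}(Q_{11},Q_{22})+2\operatorname{Var}(Q_{12})-2E\sum\alpha_\gamma^2\beta_\gamma^2 .
\end{aligned}
$$
The first line gives $\operatorname{Var}(Q_{22})\le CN$. Since $Q_{11}=E(D^2\mid\mathcal U)$, both $A^2$ and $Q_{11}$ have $L^2$ norm at most $4m_4$. The other two lines then give
$$
2\operatorname{Var}(Q_{12})\le\operatorname{Cov}(A^2-Q_{11},Q_{22})+8EQ_{11}\le CN^{1/2}m_4 .
$$
Finally,
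$$
2\operatorname{cum}(S_H,S_H,\Phi)=E(AD\Delta)=\operatorname{Cov}(A,Q_{12})\le CN^{1/4}m_4 . \qquad ∎
$$

### S1.3 The influence of one free unit

**Lemma S3 (First derivatives).** *For every frame, every unit $u$ and every integer $k\ge1$,*
$$
E\big[a_u(G)\,|a_u'(G)/a_u(G)|^k\big]\le C\log^k(eN),
$$
*where the integrand is zero when $a_u(G)=0$.*

*Proof.* **Step 1: reduction to pivotal records.** Suppose $a_u(G)>0$, and put $\tau_v=1-a_u(G)/a_u(G-v)$, which lies in $[0,1)$. Lemma S1 gives
$$
\mu_G\{M(v)=x,\ u\text{ is free}\}\le p_{xv}\,a_u(G-v).
$$
So $(1-\tau_v)\,\mu_G\{M(v)=x\mid u\text{ is free}\}\le p_{xv}$ for all $x$. Conditioning on $u$ being free therefore changes the law of $M(v)$ by at most $\tau_v$ in total variation. Since $a_u'/a_u=E_{\mu_G}(S_G\mid u\text{ is free})-E_{\mu_G}S_G$, we obtain
$$
|a_u'/a_u|\le4b\sum_{v\in G}\tau_v\le4b\Big(1+\int_{1/N}^1n_\sigma\,d\sigma\Big).
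$$
Here $n_\sigma=\#\{v\in G:\tau_v\ge\sigma\}$, set to zero when $a_u(G)=0$. By Minkowski's inequality, it suffices to prove $(En_\sigma^k)^{1/k}\le C/\sigma$ for $0<\sigma<1$.

Let $\mathcal P_k(H)$ be the set of tuples $\mathbf v$ of distinct new records such that $Z(H+\mathbf v)>0$ and
$$
0<a_u(H+\mathbf v)\le(1-\sigma)\,a_u(H+\mathbf v-v_j),\qquad j=1,\dots,k.
$$
Put $A_k(H)=\int_{\mathcal P_k(H)}F_{\mathbf v}(H)\,\nu^{\otimes k}(d\mathbf v)$, with $A_0=1$. By (S2), the $k$th factorial moment of $n_\sigma$ is $EA_k(G)$. With $\eta=\sigma/(2\Gamma)$, it is therefore enough to show
$$
\sup_H\ \eta^kA_k(H)\le C_k . \tag{S4}
$$
We use induction on $k$. If $a_u(H)=0$, then $A_k(H)=0$ for $k\ge1$ by Lemma S1, so assume $a_u(H)>0$.

**Step 2: adding a few records.** For each $x$, introduce a dummy record $*_x$ of unit reference mass. Its weight is $\Gamma-\int w_x\,d\nu$ for unit $x$ and zero for all other units. Every unit now has total weight $\Gamma$.

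Draw $M$ from $\mu_H$. Let each free unit $x$ independently produce a new record with density $\eta w_x$, which happens with total probability $\sigma/2$. Let $B$ be the set of new records.

The joint density of $B$ and the combined linkage is the product of the weights of that linkage, times $\eta^{|B|}(1-\sigma/2)^{N-|H|-|B|}/Z(H)$. Given $B$, the combined linkage therefore has law $\mu_{H+B}$. It follows that
$$
E\,a_u(H+B)=(1-\sigma/2)\,a_u(H).
$$
Also $a_u(H+B)\le a_u(H)$ by Lemma S1. Markov's inequality gives
$$
\Pr\{a_u(H+B)\le(1-\sigma)a_u(H)\}\le\tfrac12 .
$$

Let $W$ count the ordered tuples of non-dummy records of $B$ that lie in $\mathcal P_k(H)$. If $\mathbf v$ is such a tuple, monotonicity gives
$$
a_u(H+B)\le a_u(H+\mathbf v)\le(1-\sigma)a_u(H+\mathbf v-v_1)\le(1-\sigma)a_u(H).
$$
Hence $\Pr(W=0)\ge1/2$.

**Step 3: the second moment.** The $j$th factorial moment density of the non-dummy records of $B$ is $\eta^jF_{\mathbf v}(H)$. So $EW=\eta^kA_k(H)$, which is finite because $W\le N^k$.

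To bound $EW^2$, consider two tuples that share exactly $j$ records $\mathbf c$. Write them, up to order, as $(\mathbf c,\mathbf v)$ and $(\mathbf c,\tilde{\mathbf v})$. Lemma S1 gives
$$
F_{(\mathbf c,\mathbf v,\tilde{\mathbf v})}(H)\le F_{(\mathbf c,\mathbf v)}(H)\,F_{\tilde{\mathbf v}}(H+\mathbf c).
$$
Moreover, $(\mathbf c,\tilde{\mathbf v})\in\mathcal P_k(H)$ implies $\tilde{\mathbf v}\in\mathcal P_{k-j}(H+\mathbf c)$. The terms with $j=0$ contribute at most $(EW)^2$. The induction hypothesis bounds the others, so
$$
EW^2\le(EW)^2+EW\sum_{j=1}^k\binom kj^2j!\,C_{k-j}=:(EW)^2+C_k'\,EW .
$$
If $EW>0$, Chebyshev's inequality yields $1/2\le\Pr(W=0)\le C_k'/EW$. Thus $EW\le2C_k'$, which proves (S4). ∎

## S2 Proofs for Sections 3 and 4

Expectations now include the frame. Put $\Psi(t)=\log E(e^{tS}\mid\mathcal D)$. Let $p_i(t)$ be the posterior probability, under $P_t$, of the true state of unit $i$. That state is either being free or being linked to its own record. Put $\ell_i=\log p_i$.

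**Lemma S4 (The influence of one unit).** *For $|t|\le1$ and every integer $k\ge1$,*
$$
E_t|\ell_1'(t)|^k\le C\log^k(eN),\qquad E_t|\ell_1''(t)|\le CN^{1/4},\qquad E_t|\Psi'''(t)|\le CN^{5/4}.
$$

*Proof.* We have $E_t\{S-E_t(S\mid\mathcal D)\}^4\le CN^2$. Lemmas S2 and S3 therefore give
$$
E_t\sum_xa_x|a_x'/a_x|^k\le CN\log^k(eN),\qquad E_t\sum_x|a_x''|\le CN^{5/4}. \tag{S5}
$$

By (S1), $p_{xv}=g_x/\sum_yg_y$, where $g_x=w_x(v)e^{ts_x(v)}a_x(G-v)$. Differentiation and Jensen's inequality give
$$
\sum_xp_{xv}\Big|\frac{p_{xv}'}{p_{xv}}\Big|^k\le2^k\sum_xp_{xv}\Big|\frac{g_x'}{g_x}\Big|^k,\qquad
\sum_x|p_{xv}''|\le\sum_xp_{xv}\Big\{2\Big|\frac{g_x''}{g_x}\Big|+4\Big(\frac{g_x'}{g_x}\Big)^2\Big\}.
$$
With $a_x$ evaluated at $G-v$, we have $|g_x'/g_x|\le C+|a_x'/a_x|$ and $|g_x''/g_x|\le C(1+|a_x'/a_x|)+|a_x''/a_x|$. Applying (S3) and then (S5) gives
$$
E_t\sum_{v,x}p_{xv}|p_{xv}'/p_{xv}|^k\le CN\log^k(eN),\qquad E_t\sum_{v,x}|p_{xv}''|\le CN^{5/4}. \tag{S6}
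$$

Given $\mathcal D$, unit $x$ is free with probability $a_x$ and is linked to $v$ with probability $p_{xv}$. Thus (S5) and (S6) bound $\sum_iE_t|p_i'/p_i|^k$ and $\sum_iE_t|p_i''/p_i|$. Exchangeability and the identity $\ell_i''=p_i''/p_i-(p_i'/p_i)^2$ prove the first two claims. The third follows from (S6), because $\Psi'''=\sum_{v,x}s_x(v)p_{xv}''$. ∎

**Proof of Theorem 1(a).** Let $t_1=N^{-1/2}$. Write $x_N\lesssim N^a$ if, for every $\epsilon>0$, $x_N\le C_\epsilon N^{a+\epsilon}$.

*Change of measure.* Let $0\le t\le t_1$. By Hoeffding's inequality, $P^N(dP^N/dP_t^N>N^\epsilon)$ decays faster than any power of $N$, uniformly in $t$. Each variable in Lemma S4 is bounded by a fixed power of $N$, because $|S|\le bN$ and the derivatives involved are cumulants of $S$ or differences of such cumulants. Splitting on the event above gives, under $P$,
$$
E|\ell_1'(t)|^k\lesssim1,\qquad E|\ell_1''(t)|\lesssim N^{1/4},\qquad E|\Psi'''(t)|\lesssim N^{5/4}. \tag{S7}
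$$

*Quadratic approximation.* Put $Q=t_1\{\Psi'(t_1)-\Psi'(0)\}$. Taylor's formula and (S7) give
$$
E\Big|\Psi(t_1)-T_N(s)-\frac{\Psi''(0)}{2N}\Big|+E\Big|Q-\frac{\Psi''(0)}N\Big|\lesssim t_1^3N^{5/4}=N^{-1/4}. \tag{S8}
$$

*Concentration of the curvature.* Define $\Psi_{-i}$ and $Q_{-i}$ from the two files of the other $N-1$ units, using the same $t_1$. They do not depend on $O_i$. Conditioning on $\mathcal D$ and $O_i$ is the same as conditioning on those smaller files and $O_i$. Bayes' formula therefore gives
$$
p_i(t)=p_i(0)\exp\{ts(O_i)+\Psi_{-i}(t)-\Psi(t)\}.
$$
Hence $Q-Q_{-i}=-t_1\Xi_i$, where $\Xi_i=\ell_i'(t_1)-\ell_i'(0)$.

By (S7), $E|\Xi_1|\lesssim t_1N^{1/4}=N^{-1/4}$, and $E|\Xi_1|^k\lesssim1$ for every $k$. Splitting at $|\Xi_1|=N^\epsilon$ gives $E\Xi_1^2\lesssim N^{-1/4}$. The inequality of Efron and Stein (1981) now yields
$$
\operatorname{Var}(Q)\le\sum_iE(Q-Q_{-i})^2=E\Xi_1^2\lesssim N^{-1/4}.
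$$

Since $\Psi''(0)=\operatorname{Var}(S\mid\mathcal D)$ has mean $N\{\|s\|^2-I_N(s)\}$, (S8) gives $E|\varepsilon_2|\lesssim N^{-1/8}$. Finally,
$$
\log\Lambda_N=\Psi(t_1)-N\log Ee^{t_1s}=\Psi(t_1)-\tfrac12\|s\|^2+O(N^{-1/2}).
$$
Together with (S8), this gives $E|\varepsilon_1|\lesssim N^{-1/8}$. ∎

**Proof of Theorem 1(b).** First let $s_N$ be uniformly bounded, with $I_N(s_N)\to I$. For each real $h$, the likelihood ratio of the exponential tilt by $hs_N$ has mean one and a bounded second moment. Take a subsequence along which the tight sequence $T_N(s_N)$ converges in law to $T$. Part (a) and uniform integrability give $Ee^{hT-h^2I/2}=1$ for all $h$. Hence $T\sim\mathcal N(0,I)$.

In general, let $s_N^b$ be $s_N1\{|s_N|\le b\}$, centered. Then $\epsilon_b=\limsup_N\|s_N-s_N^b\|$ tends to zero as $b\to\infty$. The tilt $P_N^b$ by $s_N^b$ is differentiable with score $s_N^b$. So the Hellinger distance between $P_N'$ and $P_N^b$ is at most $(\epsilon_b+o(1))/\sqrt N$.

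The corresponding laws of $\mathcal D$ are therefore within $C\epsilon_b+o(1)$ in total variation, and their likelihood ratios are equally close in $L^1$. Replacing $s_N$ by $s_N^b$ changes each of $T_N$, $I_N^{1/2}$ and $\{N^{-1}\operatorname{Var}(S\mid\mathcal D)\}^{1/2}$ by at most $\epsilon_b+o(1)$ in $L^2$. Let $N\to\infty$, passing to subsequences where needed, and then let $b\to\infty$. ∎

**Proof of Proposition 1.** Suppose that $\varepsilon_1\to0$ in probability for every multiple of $s$. Pass to a subsequence on which $I_N(s)\to I$. For every $h$, in probability,
$$
E[\exp\{h(S/m-T_N(s))\}\mid\mathcal D]\to\exp\{h^2(1/4-I)/2\}.
$$
The posterior law of $S/m-T_N(s)$ therefore converges weakly, in probability, to a normal law. But $\sum\zeta_i\equiv\sum V_i-\sum U_i\pmod m$, so this posterior is supported on a translate of $\mathbb Z$. The limit must be degenerate. Hence the posterior probability of the true value of $S$ tends to one.

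Let $n_j$ count the units with $U=j$, and let $f_j$ count those among them with $\zeta=1$. Increasing every $f_j$ by one leaves the data unchanged and changes $S$. It multiplies the posterior probability by $\prod_j(n_j-f_j)/(f_j+1)$.

With probability tending to one, all $n_j\ge m/2$ and all $f_j/n_j\in[1/4,3/4]$. Given the $n_j$ and this event, the terms $\log\{(n_j-f_j)/f_j\}$ are independent and symmetric, with variance $O(1/m)$. Also $\log\{f_j/(f_j+1)\}=O(1/m)$. The logarithm of the product is thus $O_p(1)$, which is a contradiction. ∎

**Proof of Theorem 2.** By Theorem 1(b), linearity in $h$ and the Cramér–Wold device, the experiments are asymptotically normal with information form $I$. Since $\Sigma<\infty$, the map $\dot\theta$ vanishes on the null space of $I$. On a complement of that space it is continuous, with squared norm $\Sigma$. For asymptotically normal experiments and a parameter with such a derivative, the two conclusions are Theorems 3.11.2 and 3.11.5 of van der Vaart and Wellner (1996). ∎

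**Proof of Theorem 3.** Let $\xi_N=\xi_0+h_N/\sqrt N$ with $h_N$ deterministic and bounded. By Theorem 1(b), the laws of $\mathcal D$ under $\xi_N$ and $\xi_0$ are mutually contiguous. Expand the log-likelihood ratio of $\xi_N+k/\sqrt N$ against $\xi_N$ in two ways: at $\xi_N$, and as a difference of two expansions at $\xi_0$. This gives
$$
k^{\mathsf T}T_N(\xi_N)-\tfrac12k^{\mathsf T}J_N(\xi_N)k=k^{\mathsf T}\{T_N(\xi_0)-Jh_N\}-\tfrac12k^{\mathsf T}Jk+o_p(1).
$$
Comparing $k$ with $-k$ shows that $J_N(\xi_N)\to J$ and $T_N(\xi_N)=T_N(\xi_0)-Jh_N+o_p(1)$.

The statement about $\varepsilon_2$, polarization, and the law of large numbers under uniform integrability give $\widehat J(\xi_N)=J+o_p(1)$. With probability arbitrarily close to one, $\widetilde\xi$ is one of a bounded number of deterministic points of the form $\xi_N$. These relations therefore hold at $\widetilde\xi$ as well; this is Le Cam's discretization device. Substitution in (5) proves the expansion. Regularity follows from Le Cam's third lemma. ∎

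## S3 Projection arguments for Section 5

**Proof of Theorem 4.** Assume $\|s\|_\infty\le1$ and write $\mathcal S=\{R>N\}$.

**Step 1: the projection is bounded.** Define the orthogonal projections
$$
\Pi_1s=E(s\mid U),\qquad\Pi_2s=\delta\,E(s\mid\delta=1,V,1_{\mathcal S},U1_{\mathcal S}).
$$
Both are contractions in the supremum norm. By Assumption 2, $\Pi_1\Pi_2$ has supremum norm at most $1-c$. Put
$$
f=\sum_{j\ge0}(\Pi_1\Pi_2)^j\Pi_1(s-\Pi_2s),\qquad e=s-f-\Pi_2(s-f). \tag{S9}
$$
Then $\Pi_1e=\Pi_2e=0$. Hence
$$
\Pi s=s-e=f(U)+\delta g(V)+\delta1_{\mathcal S}h(U,V),
$$
with $f$, $g$, $h$ and $e$ bounded by $C$. Taking $\mathcal S=\emptyset$ in (S9) gives the same conclusions for $\Pi_0$.

**Step 2: the total of $\Pi s$ is nearly observed.** Let $q_{ij}=\delta_j1_{\mathcal S}(U_i,V_j)h(U_i,V_j)$. The double sum $\sum_{i,j}q_{ij}$ is observed. The constant and linear terms in the Hoeffding decomposition of $\sum_{i\ne j}q_{ij}$ are totals of additive functions, so they are observed too. The degenerate term has variance at most
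$$
CN^2(P_U\otimes P_V)(\mathcal S)=CN^2E(\delta1_{\mathcal S}/R)\le CN\chi_N .
$$
Thus $\sum_i\Pi s(O_i)$ is within mean square $CN\chi_N$ of a function of $\mathcal D$. It is therefore at least as close to its own conditional expectation.

**Step 3: the residual carries little information.** Put $R_0=R1_{\mathcal S^c}$, $e_1(x,v)=e(x,1,v)$ and $\rho(y)=P(\delta=0\mid U=y)$. Here $x$ and $y$ denote values of $U$. The equations $\Pi_1e=\Pi_2e=0$ say that $e_1=0$ on $\mathcal S$ and, almost everywhere,
$$
\int e_1(x,v)R_0(x,v)P_U(dx)=0,\qquad e(y,0)=-\frac1{\rho(y)}\int e_1(y,v)R_0(y,v)P_V(dv). \tag{S10}
$$
Define
$$
m(v)=\int R_0(x,v)P_U(dx),\qquad q(v)=\frac1N\int R_0(x,v)^2P_U(dx),\qquad\mathcal B=\{v:m(v)^2\le q(v)\}.
$$
Then $\int q\,dP_V\le\chi_N$, so $\int\sqrt q\,dP_V\le\chi_N^{1/2}$.

Split $e=e^{(1)}+e^{(2)}$ by restricting $v$ to $\mathcal B$ and to $\mathcal B^c$, respectively, both in $e_1$ and in the second formula of (S10). Each part has mean zero. Since $\int R_0(y,v)P_V(dv)\le1$ and $\rho\ge c$,
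$$
I_N(e^{(1)})\le\|e^{(1)}\|^2\le C\int_{\mathcal B}m\,dP_V\le C\chi_N^{1/2}.
$$

For $e^{(2)}$, define a kernel $\omega$ on ordered pairs of units. It vanishes unless the first unit is $(x,1,v)$ with $(x,v)\notin\mathcal S$ and $v\notin\mathcal B$, and the second is $(y,0)$. In that case,
$$
\omega=\frac{R_0(y,v)}{\rho(y)\,m(v)}\{e_1(x,v)-e_1(y,v)\}.
$$
The density of such a pair is $R_0(x,v)\rho(y)$, and its product with $\omega$ is antisymmetric in $x$ and $y$. So $\omega(O_i,O_j)+\omega(O_j,O_i)$ has mean zero given all other units and the unlinked records of these two. Therefore
$$
\Omega=\frac1{N-1}\sum_{i\ne j}\omega(O_i,O_j)\quad\text{satisfies}\quad E(\Omega\mid\mathcal D)=0.
$$

By (S10), integrating $\omega$ over its second argument gives $\delta e^{(2)}$. Integrating over its first gives $(1-\delta)e^{(2)}$. Thus $\Omega-\sum_ie^{(2)}(O_i)$ is a degenerate U-statistic, with variance at most
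$$
4E\omega^2\le CN\int_{\mathcal B^c}\frac qm\,dP_V\le CN\chi_N^{1/2}.
$$
Taking conditional expectations gives $I_N(e^{(2)})\le C\chi_N^{1/2}$. Together with Step 2 and $\chi_N\le1$, this proves the inequality.

**Step 4: the two limits.** In both cases $\chi_N\to0$.

In case (a), let $d=s-\Pi_0s$, which is bounded and orthogonal to the additive functions. Step 1 applied to $d$ gives $\|\Pi d\|^2=E(d\,\Pi d)\le CP(\delta=1,\mathcal S)\to0$. Since $\Pi s=\Pi_0s+\Pi d$, the claim follows.

In case (b), compare $s$ with $s(U,0)+\delta1_{\mathcal S}\{s-s(U,0)\}$. This gives $\|s-\Pi s\|^2\le4P(\delta=1,\mathcal S^c)\to0$. ∎

**Proof of Theorem 5.** Write $\pi=\pi_{\mathrm{NP}}(L)$. Assumption 3 implies Assumption 2. Take $\mathcal H$ to be the bounded full-data scores
$$
h=h_1(L)+h_2(L,\pi_{\mathrm P})+(\delta_{\mathrm{NP}}-\pi)t(L),
$$
where $Eh_1=0$, $E(h_2\mid L)=0$ and $t\in\mathcal T$. Then $\dot\theta(h)=E(Yh_1)$. The score $s_h=E(h\mid O)$ involves neither the identifiers nor $N$.

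By Assumption 3 and (S9), $\Pi_0s_h$ does not involve the identifiers either. It is therefore the projection of $s_h$ onto the functions
$$
\psi=a(X)+\delta_{\mathrm{NP}}f(L)+\delta_{\mathrm P}g(L,\pi_{\mathrm P}).
$$

*The linkage-free bound.* By the Riesz theorem, $\sup_h\dot\theta(h)^2/\|\Pi_0s_h\|^2$ is the minimum of $E\psi^2$ over mean-zero $\psi$ of this form with $E(\psi h)=\dot\theta(h)$ for all $h$. These constraints are equivalent to
$$
E(\psi\mid L,\pi_{\mathrm P})=Y-\theta,\qquad E\{\pi(1-\pi)ft\}=0\quad(t\in\mathcal T).
$$
Solving the first for $g$ and putting $m=\theta+a$ gives
$$
\psi=Y-\theta+(\delta_{\mathrm{NP}}-\pi)f+(\delta_{\mathrm P}/\pi_{\mathrm P}-1)(Y-m-\pi f).
$$
The three terms are uncorrelated, so the minimum is (6).

The inequalities $\|\Pi_0s\|^2\le I_N(s)\le\|s\|^2$ now give $\Sigma_{\mathrm{link}}\le\Sigma\le\Sigma_{\mathrm{free}}$. Theorem 4 gives equality in cases (a) and (b).

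If $L$ has no atoms, equal values of $L$ reveal the overlap of the two samples. The total of $s_h$ over units in neither sample is a total of a function of $X$. It equals the frame total of that function minus its total over the union of the samples. So $S$ is observed and $I_N(s_h)=\|s_h\|^2$.

*The factor $\kappa$.* Write the efficient influence function for linked data as
$$
\varphi=a(X)+\delta_{\mathrm{NP}}f(L)+\delta_{\mathrm P}g(L,\pi_{\mathrm P})+\delta_{\mathrm P}\delta_{\mathrm{NP}}j(L,\pi_{\mathrm P}).
$$
Put $\bar g=E(\delta_{\mathrm P}g\mid L)$ and $\bar j=E(\delta_{\mathrm P}j\mid L)$, and define
$$
\psi=a+\delta_{\mathrm{NP}}(f+\bar j)+\delta_{\mathrm P}\bar g/\pi_{\mathrm P}.
$$
Then $E(\psi\mid L,\pi_{\mathrm P},\delta_{\mathrm{NP}})=E(\varphi\mid L,\delta_{\mathrm{NP}})=:\varphi_0$. Since $E(h_2\mid L,\delta_{\mathrm{NP}})=0$, it follows that $E(\psi h)=\dot\theta(h)$ for all $h$. Moreover,
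$$
E\psi^2=E\varphi_0^2+E\{\bar g^2E(O_{\mathrm P}\mid L)\},\qquad
E\varphi^2\ge E\varphi_0^2+E\{(1-\pi)\operatorname{Var}(\delta_{\mathrm P}g\mid L)\}.
$$
The Cauchy–Schwarz inequality gives $\operatorname{Var}(\delta_{\mathrm P}g\mid L)\ge\bar g^2\{1/E(\pi_{\mathrm P}\mid L)-1\}$. Since $\kappa\ge1$, we conclude that $\Sigma_{\mathrm{free}}\le E\psi^2\le\kappa\Sigma_{\mathrm{link}}$.

*Sharpness.* Take an unrestricted inclusion model, constant true values of $\pi$ and $\pi_{\mathrm P}$, and $\sigma^2=E\operatorname{Var}(Y\mid X)>0$. Then $\Sigma_{\mathrm{free}}=\operatorname{Var}(Y)+O_{\mathrm P}\sigma^2$. The sub-efficient estimating function of Morikawa and Kim (2026),
$$
Y-\theta+(1-\delta_{\mathrm{NP}})(\delta_{\mathrm P}/\pi_{\mathrm P}-1)\{Y-E(Y\mid X)\},
$$
is an influence function for linked data. It shows that $\Sigma_{\mathrm{link}}\le\operatorname{Var}(Y)+(1-\pi)O_{\mathrm P}\sigma^2$. The ratio of the two bounds therefore tends to $\kappa=1/(1-\pi)$ as $\pi_{\mathrm P}\to0$. ∎

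**Proof of Corollary 1.** Let $\xi$ consist of the free cell probabilities of $(L,\pi_{\mathrm P})$ and $\phi$. The law of $O$ is a smooth law on a finite set, composed with an identifier kernel that does not involve $\xi$. The differentiability condition of Theorem 3 therefore holds, with bounded scores. The weights in (2) do not involve the law of $K$ given $X$, so (5) can be computed.

The population version of (3) is the gradient of a strictly concave function and vanishes at the true $\phi$. The preliminary estimator is thus $\sqrt N$-consistent and regular, with an additive influence function $\psi$. In particular, $E(\psi s_\xi^{\mathsf T})$ is the identity matrix.

If $\Pi_0(k^{\mathsf T}s_\xi)=0$, then $k=E(\psi s_\xi^{\mathsf T})k=0$. Hence $J_N(\xi_0)$ is bounded below by the fixed positive definite matrix $\operatorname{Var}(\Pi_0s_\xi)$. Theorem 3 applies along every subsequence on which $J_N(\xi_0)$ converges, and $\theta$ is a linear function of the cell probabilities. ∎
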